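\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{numba}[thm]{\!\!}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\bO}{\mathbb O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\id}{\mathrm{id}}

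\begin{document}
\begin{center}
{\Large\bf Simplicity of diffeomorphism groups and\\[1mm]
Hilbert's fifth problem over local fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We determine the normal subgroups of the group of compactly supported $C^r$-diffeomorphisms of a manifold over a local field, in every characteristic and for every $r\in\N\cup\{\infty,\omega\}$. The commutator subgroup is simple. It is the kernel of a determinant with values in the residue field, except for curves over $\Q_2$, where a sign takes the place of the determinant. Over $\Q_p$, we show that continuous actions of Lie groups by $C^r$-diffeomorphisms are $C^r$; that compact groups of diffeomorphisms have smooth orbits but need not be Lie groups; and that abstract homomorphisms between diffeomorphism groups of compact manifolds are continuous. Finally, every smooth $p$-adic Banach-Lie group is shown to be analytic. This settles two problems and a conjecture of Gl\"ockner.
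\end{abstract}
{\small {\bf Classification:} 22E65, 58D05, 20E32 (main); 22E20, 26E30, 57S05}

\begin{center}{\large\bf Introduction}\end{center}
Two groups of classical theorems describe the diffeomorphisms of a connected real manifold $M$. The first is algebraic. By work of Epstein \cite{Eps}, Herman \cite{Her}, Thurston \cite{Thu} and Mather \cite{Mat}, the identity component of $\Diff^r_c(M)$ is a simple group if $1\le r\le\infty$ and $r\neq\dim M+1$. The second belongs to Hilbert's fifth problem. A locally compact group which acts effectively by diffeomorphisms is a Lie group, and its action is automatically smooth (see \cite{MaZ}).

In \cite{Glo}, Gl\"ockner turned the diffeomorphism groups of manifolds over local fields into Lie groups. He asked whether the two theorems of the second group have $p$-adic analogues, and he recorded the conjecture that smooth $p$-adic Banach-Lie groups are analytic. We answer these questions, and we establish the counterpart of the first group of theorems over all local fields.

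Below, $\K$ is a non-archimedean local field with residue field $\F_q$ of characteristic $p$, and $M$ is a non-empty paracompact $C^r$-manifold of finite dimension $d\ge1$. Unless we say otherwise, $r\in\N\cup\{\infty,\omega\}$, where $C^\omega$ means locally analytic.

\begin{center}{\bf I. Normal subgroups}\end{center}
A compact open subset of $M$ is a disjoint union of balls, and the number of these is well defined modulo $q-1$ (Serre \cite{Ser}). Hence locally constant $\F_q^\times$-valued functions can be integrated. Integrating the leading coefficient of the Jacobian, we obtain a homomorphism
\[
\Det\colon \Diff^r_c(M)\to\F_q^\times .
\]

\begin{main}\label{A}
Let $\K$ be any local field and $G:=\Diff^r_c(M)$.
\begin{itemize}
\item[\rm(a)] The commutator subgroup $G'$ is simple, and it is contained in every non-trivial normal subgroup of $G$.
\item[\rm(b)] If $(\K,d)\ne(\Q_2,1)$, then $\Det$ induces an isomorphism $G/G'\cong\F_q^\times$.
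\item[\rm(c)] If $(\K,d)=(\Q_2,1)$, then $G/G'$ has order $2$.
\end{itemize}
\end{main}
All groups are abstract groups here; no closures are taken. The theorem includes the classes $r=d+1$ and $r=\omega$, for which, to our knowledge, the real problem is open in general.

Part (a) follows the method of Higman and Epstein (see \cite{Eps}). The substance lies in (b) and (c). Our strategy is Mather's \cite{Mat}: construct an operator $\Psi$ which essentially preserves classes in $G/G'$, and solve the equation $u=f\circ\Psi(u)$. Mather solves it with the Schauder-Tychonoff theorem, which has no analogue over $\K$. We find a solution of low regularity by a contraction argument and then improve it. The case $r=1$ needs a different construction.

\begin{center}{\bf II. Transformation groups}\end{center}
The next two theorems answer Problems 13.16 and 13.15 of \cite{Glo}, respectively.

\begin{main}\label{B}
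Let $\K=\Q_p$. If a finite-dimensional $p$-adic Lie group $G$ acts continuously on $M$ by $C^r$-diffeomorphisms, then the action $G\times M\to M$ is a $C^r$-map.
\end{main}

\begin{main}\label{C}
Let $\K=\Q_p$.
\begin{itemize}
\item[\rm(a)] If $M$ is smooth, then $\Diff^\infty(M)$ has a compact subgroup which is a free pro-$p$ group of rank $2$, and hence is not a $p$-adic Lie group.
\item[\rm(b)] Let a compact group $G$ act continuously on $M$ by $C^r$-diffeomorphisms, and let $x\in M$. Then the orbit $Gx$ is a $C^r$-submanifold. Moreover, $G$ is a $p$-adic Lie group if and only if the stabilizer $G_x$ is one, and then $\dim G\le\dim G_x+d$.
\end{itemize}
\end{main}
The key is that every $C^r$-diffeomorphism which is $C^1$-close to the identity lies on a flow of the same class $C^r$ (Proposition~\ref{flow}). For analytic maps this is the interpolation theorem of Bell and Poonen \cite{Poo}. The flows also show that the topology constructed in \cite{Glo} is determined by the abstract group.

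\begin{main}\label{D}
Let $M$ and $N$ be compact smooth $\Q_p$-manifolds of positive dimension, and let $r,s\in\N\cup\{\infty\}$.
\begin{itemize}
\item[\rm(a)] Every subgroup of countable index in $\Diff^r(M)$ is open.
\item[\rm(b)] Every homomorphism $\Diff^r(M)\to\Diff^s(N)$ is continuous. If its image is infinite, then it is injective and $\dim M\le\dim N$.
\item[\rm(c)] Every isomorphism $\Diff^r(M)\to\Diff^r(N)$ is induced by a $C^r$-diffeomorphism.
\end{itemize}
\end{main}
The real models for (b) and (c) are theorems of Hurtado \cite{Hur} and Filipkiewicz \cite{Fil}.

\begin{center}{\bf III. Banach-Lie groups}\end{center}
Our last theorem proves the conjecture stated in \cite[Appendix E]{Glo}.

\begin{main}\label{E}
Let $\K$ be a finite extension of $\Q_p$. Every smooth $\K$-Lie group modeled on an ultrametric Banach space admits a $\K$-analytic Lie group structure which is compatible with its smooth structure.
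\end{main}
The finite-dimensional $p$-adic case is due to Gl\"ockner \cite{ANA}, who built on Lazard's work \cite{Laz}. In positive characteristic the statement fails \cite{NON}.

\begin{center}{\bf Related work and guidance for the reader}\end{center}
Ludkovsky \cite{Lud} studies diffeomorphism groups over fields of characteristic $0$, using a different calculus. He states that they are simple and perfect and that elements near the identity lie on one-parameter subgroups, and he discusses compact subgroups with infinite-dimensional tangent spaces. We make no use of these statements. For the groups considered here, $\Det$ rules out perfectness whenever $q>2$.

Section~\ref{calc} contains the estimates used throughout. After it, Sections~\ref{secdet}--\ref{secren} (Theorem~\ref{A}), Sections~\ref{secflow}--\ref{seccpt} (Theorems~\ref{B} and~\ref{C}) and Section~\ref{secban} (Theorem~\ref{E}) can be read independently. Section~\ref{secabs} (Theorem~\ref{D}) uses the first two of these parts.

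\section{Differential calculus on balls}\label{calc}

\begin{numba}\label{conv}{\bf Conventions.}
We write $\bO$ for the valuation ring of $\K$, fix a uniformizer $\pi$, and set $\rho:=|\pi|$ and $B:=\bO^d$. Banach spaces are ultrametric. We choose their norms $|.|$ with values in $|\K|$, and give products the maximum norm.

Differentiability is understood as in \cite{BGN}, \cite{Glo}. Thus a continuous map $f$ is $C^{k+1}$ if $(f(x+ty)-f(x))/t$ extends to a $C^k$-map $f^{[1]}(x,y,t)$. We put $f'(x):=f^{[1]}(x,\cdot,0)$.

Each manifold $M$ as above is a disjoint union of open submanifolds isomorphic to $B$ (see \cite[Lemma 8.3]{Glo}; the proof also works for $r=\omega$). So a compact $d$-manifold embeds in every non-empty open subset of $M$. We use the inverse function theorem of \cite{IMP}. In particular, if $\phi\colon B\to B$ is $C^r$ with Lipschitz constant $\Lip(\phi)<1$, then $\id+\phi$ is an isometric $C^r$-diffeomorphism of $B$.
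\end{numba}

\begin{numba}\label{norms}
For a $C^k$-map $f$ from the closed unit ball $E_0$ of a Banach space to a Banach space, set
\[
\|f\|_0:=\sup|f|,\qquad \|f\|_k:=\max\{\|f\|_0,\|f^{[1]}\|_{k-1}\},
\]
where $f^{[1]}$ is restricted to the unit ball $E_0\times E_0\times\bO$. Thus $\|f\|_1=\max\{\|f\|_0,\Lip(f)\}$. Nothing is lost by the restriction, since $f^{[1]}(x,cy,t)=cf^{[1]}(x,y,ct)$. Hence the maps with $\|f\|_k<\infty$ form a Banach space.

On $C^k(B,\K^m)$, this norm defines the topology of \cite{Glo}. Composition of such maps is continuous \cite[Proposition 11.2]{Glo}, and $\Diff^r(M)$ is a topological group for compact $M$ and $r\le\infty$ \cite[Section 14]{Glo}.
\end{numba}

\begin{la}\label{comp}
If $\|f\|_k,\|g\|_k\le1$, then
\[
\|\phi\circ f\|_k\le\|\phi\|_k\qquad\mbox{and}\qquad
\|\phi\circ f-\phi\circ g\|_k\le\|\phi\|_{k+1}\|f-g\|_k .
\]
\end{la}
\begin{proof}
This is clear for $k=0$. By the Chain Rule, $(\phi\circ f)^{[1]}=\phi^{[1]}\circ Tf$, where $Tf(x,y,t):=(f(x),f^{[1]}(x,y,t),t)$. The case $k-1$, applied to the projection $(x,y,t)\mapsto x$, gives $\|Tf\|_{k-1}\le1$ and $\|Tf-Tg\|_{k-1}\le\|f-g\|_k$. Both estimates now follow by induction.
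\end{proof}

For $\phi\colon B\to\K^d$, $a\in B$ and $n\in\N$, define the \emph{rescaling}
\[
\phi_{a,n}\colon B\to\K^d,\qquad \phi_{a,n}(x):=\pi^{-n}\big(\phi(a+\pi^nx)-\phi(a)\big).
\]

\begin{la}\label{resc}
{\rm(a)} $\|\phi_{a,n}\|_k\le\|\phi\|_k$ for $k\ge1$.

{\rm(b)} If $\phi$ is $C^1$, then $\|\phi_{a,n}-\phi'(a)\|_1\to0$ as $n\to\infty$, uniformly in $a$.

{\rm(c)} If $\phi$ is $C^2$, then $\|\phi_{a,n}-\phi'(a)\|_2\le\rho^n\|\phi\|_2$.
\end{la}
\begin{proof}
We have $\phi_{a,n}(0)=0$ and $\phi_{a,n}^{[1]}(x,y,t)=\phi^{[1]}(a+\pi^nx,y,\pi^nt)$. This yields (a) and (b). Let $\eta:=\phi_{a,n}-\phi'(a)$ and $c:=\rho^n\|\phi\|_2$. The same formula shows that $\eta^{[1]}$ is bounded by $c$ and is $c$-Lipschitz in $(x,t)$. The bound means that $\eta$ is $c$-Lipschitz, whence $\eta^{[1]}$ is $c$-Lipschitz in $y$ as well.
\end{proof}

\begin{rem}\label{gauss}
For power series whose coefficients tend to $0$, Lemma~\ref{comp} and Lemma~\ref{resc}\,(a), (c) hold with every norm replaced by the \emph{Gauss norm}, the largest absolute value of a coefficient.
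\end{rem}

Given a bounded map $f\colon B\to\K^m$, let $\delta_k(f,n)$ be its uniform distance from the space of maps which are polynomial of degree $\le k$ on each coset of $\pi^nB$. Criteria of the following kind are familiar in one variable (cf.\ \cite{Col}).

\begin{la}\label{approx}
Let $k\in\N_0$. A uniformly bounded set $\cF$ of maps $B\to\K^m$ is a relatively compact subset of $C^k(B,\K^m)$ if and only if
\[
\textstyle\sup_{f\in\cF}\delta_k(f,n)=o(\rho^{nk}).
\]
If $\cF$ is bounded in $C^{k+1}(B,\K^m)$, then this supremum is $O(\rho^{n(k+1)})$.
\end{la}
\begin{proof}
By \cite{CMP}, a map $f$ is $C^k$ if and only if its partial divided differences $f^{\langle\alpha\rangle}$, $|\alpha|\le k$, have continuous extensions. By the Closed Graph Theorem, $\max_{|\alpha|\le k}\sup|f^{\langle\alpha\rangle}|$ is a norm equivalent to $\|f\|_k$. Newton's formula, applied to one variable after the other, gives
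\[
f(a+v)=\sum_{|\alpha|<k}f^{\langle\alpha\rangle}(a)\,v^\alpha+\sum_{|\alpha|=k}f^{\langle\alpha\rangle}(\xi_\alpha)\,v^\alpha .
\]
Here the nodes for the $i$th variable equal $a_i$ in the first sum, and lie in $\{a_i,a_i+v_i\}$ in the second. The last assertion follows, and so does the necessity of the condition, by equicontinuity.

For sufficiency, consider the function of one variable which equals $((x-a)/\pi^n)^j$ on $a+\pi^n\bO$ and vanishes elsewhere. Its $l$th divided difference is bounded by $\rho^{-nl}$. This is clear if all nodes lie in one coset of $\pi^n\bO$. Otherwise we apply the recursion for divided differences to two nodes in different cosets, and use induction on $l$. Taking products, we get $\|h\|_k\le C\rho^{-nk}\|h\|_0$ for every $h$ which is polynomial of degree $\le k$ on the cosets of $\pi^nB$, with $C$ independent of $n$.

Let $f_n$ realize the distance $\delta_k(f,n)$. Then $\|f_{n+1}-f_n\|_k\to0$ uniformly for $f\in\cF$. So $f$ is $C^k$, and $f_n\to f$ in $C^k$ uniformly on $\cF$. For fixed $n$, the $f_n$ form a bounded subset of a finite-dimensional space. Thus $\cF$ is totally bounded.
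\end{proof}

The proof also shows that $C^k(B,\K^m)$ is separable. The next estimate does not depend on the number of factors.

\begin{la}\label{words}
Let $k\ge1$, and let $\cF$ be a finite set of $C^1$-maps $u\colon B\to B$ with $\Lip(u)\le1$ and $\delta_k(u,n)=O(\rho^{nk})$. Then there are $C$ and $n_0$ such that
\[
\delta_k(w,n)\le\max\Big\{\max_{u\in\cF}\delta_k(u,n),\ C\rho^{n(k+1)}\Big\}
\]
for all $n\ge n_0$ and all finite compositions $w$ of members of $\cF$.
\end{la}
\begin{proof}
The best approximating polynomials of $u$ at the levels $n$ and $n+1$ differ by $O(\rho^{nk})$ on a coset of $\pi^{n+1}B$. Hence their difference has bounded coefficients. By the ultrametric inequality, all approximating polynomials, expanded at any point of $B$, have coefficients bounded by one constant $c\ge1$.

Set $\delta:=\max_u\delta_k(u,n)$. For large $n$ we have $c\rho^n\le1$, and also $\delta\le\rho^n$ because each $u$ is $C^1$. Let $\mathcal P$ be the set of polynomial maps without constant term whose coefficients of degree $j$ are bounded by $c^{j-1}$. It is closed under composition, and its members map $\pi^nB$ into itself. For $u\in\cF$ and $a\in B$, there is $P\in\mathcal P$ with
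\[
|u(a+v)-u(a)-P(v)|\le\delta\qquad\mbox{for all }v\in\pi^nB.
\]
Indeed, the linear part of the approximating polynomial has norm $\le1$, since all other terms in this inequality are bounded by $\rho^n$. As the members of $\cF$ are $1$-Lipschitz, induction gives the same statement for $w$, with the same $\delta$. Discarding the terms of $P$ of degree $>k$ causes an error of at most $c^k\rho^{n(k+1)}$.
\end{proof}

\section{The determinant and the sign}\label{secdet}

We fix a decomposition of $M$ into copies of $B$, and write $G:=\Diff_c^r(M)$ until the end of Section~\ref{secren}.

\begin{numba}\label{det}{\bf The determinant.}
Normalize Haar measure on $\K^d$ so that $B$ has volume $1$. A compact open set $X$ has volume in $\Z[1/q]$. Let $\nu(X)\in\Z/(q-1)$ be its image under the ring homomorphism with $q\mapsto1$. By Lemma~\ref{resc}\,(b), a $C^1$-diffeomorphism is locally an isometry followed by an affine map. It therefore multiplies volumes locally by powers of $q$, and preserves $\nu$. So $\nu$ is a finitely additive, $G$-invariant function on the compact open subsets of $M$.

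For a locally constant map $c\colon M\to\F_q^\times$ which equals $1$ off a compact set, put
\[
\textstyle I(c):=\prod_{\zeta\ne1}\zeta^{\,\nu(c^{-1}(\zeta))}.
\]
Then $I$ is multiplicative and $G$-invariant. Let $\mathrm{ac}\colon\K^\times\to\F_q^\times$ be the homomorphism which extends the reduction map of $\bO^\times$ and takes $\pi$ to $1$. We define
\[
\Det(f):=I(\mathrm{ac}\circ\det f')\qquad\mbox{for }f\in G .
\]
This is a homomorphism by the Chain Rule. It is surjective: let $f$ be $\mathrm{diag}(c,1,\dots,1)$ with $c\in\bO^\times$ on one copy of $B$, and the identity elsewhere.
\end{numba}

\begin{numba}\label{sign}{\bf The sign.}
Let $\K=\Q_2$ and $d=1$. Give each ball in a copy of $\Z_2$ the coordinate $x\mapsto a+2^nx$ with $0\le a<2^n$. Call a ball $D$ \emph{good} for $f\in G$ if $f(D)$ is a ball and the coordinate expression $g\colon\Z_2\to\Z_2$ of $f|_D$ satisfies $\Lip(g-c\cdot\id)\le\frac14$ for some unit $c$. All sufficiently small balls are good. For a good ball, $g$ induces a permutation $x\mapsto cx+b$ of $\Z/4$, whose sign is
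\[
s(D)=(-1)^{b+(c-1)/2}.
\]
The two halves $D_0,D_1$ of $D$ are good with the same $c$ and constants $b_0,b_1$, so $s(D_0)s(D_1)=(-1)^{b_0+b_1}$. This equals $s(D)$. Indeed, $g$ acts on $\Z/4$ by one transposition for each odd $b_i$, possibly followed by the exchange of the two halves, which is even.

Partition a compact open set containing the support of $f$ into good balls, and set $\sgn(f):=\prod_Ds(D)$. By the above, this does not depend on the partition. Using fine partitions, we see that $\sgn\colon G\to\{\pm1\}$ is a homomorphism. It takes the value $-1$ on the map $x\mapsto x+1$ of one copy of $\Z_2$.
\end{numba}

\section{The commutator subgroup and locally affine maps}\label{secaff}

Call a compact open set $X\sub M$ \emph{proper} if $X\ne M$, and let $G_X\sub G$ consist of the elements which fix $M\setminus X$ pointwise. Let $G_1$ be the normal subgroup generated by the groups $G_X'$ with $X$ proper. An embedding $j\colon N\to M$ of a compact $d$-manifold is \emph{admissible} if it is a $C^r$-diffeomorphism onto a proper set. For $f\in\Diff^r(N)$, we write $f^j\in G$ for $jfj^{-1}$, extended by the identity.

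\begin{la}\label{frag}
{\rm(a)} The groups $G_X$ with $X$ proper generate $G$.

{\rm(b)} If $j,j'\colon N\to M$ are admissible, then $j'=kj$ for some $k\in G$, and $f^j\equiv f^{j'}$ modulo $G_1$ for all $f$.

{\rm(c)} $G=G_1G_X$ for each non-empty proper $X$, and $G_1=G'$.
\end{la}
\begin{proof}
(a) Given $f\ne\id$, choose a ball $D$ with $D\cap f(D)=\emptyset$ and $D\cup f(D)\ne M$. Let $k$ be $f$ on $D$, $f^{-1}$ on $f(D)$, and the identity elsewhere. Then both $k$ and $kf$ are supported in proper sets.

(b) If the two images are disjoint and their union $X$ is proper, take the involution $k\in G_X$ which exchanges $j$ and $j'$. In general, choose two further embeddings $j_1,j_2$ with small images, such that this case applies to consecutive members of $j,j_1,j_2,j'$.

(c) The first claim follows from (a) and (b). It shows that $G/G_1$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}\,{\rm(a)}]
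We show that a subgroup $S\neq\{\id\}$ of $G$ which is normalized by $G'$ contains $G'$. Choose $g\in S$ and a ball $D$ with $g(D)\cap D=\emptyset$. For $a,b\in G'\cap G_D$, we have $[a^{-1},b]=[[g,a],b]\in S$.

Let $D_0,D_1,D_2\sub D$ be disjoint balls, and $a,b\in G_{D_0}$. Multiply $a$ by a copy of $a^{-1}$ on $D_1$, and $b$ by a copy of $b^{-1}$ on $D_2$. This gives elements of $G'\cap G_D$ with commutator $[a,b]$. Hence $G_{D_0}'\sub S$.

By Lemma~\ref{frag}\,(b), any proper $X$ is moved into $D_0$ by some $k\in G$. By (c), we can achieve $k\in G'$ after multiplying on the left by an element of $G_{D_0}$. So $G_X'\sub S$, and $G'=G_1\sub S$.
\end{proof}

\begin{numba}
We write $A:=G/G'$ additively. By Lemma~\ref{frag}, every $C^r$-diffeomorphism $f$ of a compact $d$-manifold has a class $[f]\in A$, and these classes generate $A$. They are additive for composition and for disjoint unions, and invariant under conjugation by diffeomorphisms between manifolds. Let $A_0\sub A$ be the subgroup generated by the classes of locally affine diffeomorphisms of compact open subsets of $\K^d$.
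\end{numba}

The following computation uses the splitting relations known from Thompson-like groups (cf.\ \cite{Nek}).

\begin{prop}\label{affine}
We have $|A_0|\le q-1$ if $(\K,d)\ne(\Q_2,1)$, and $|A_0|\le2$ otherwise.
\end{prop}
\begin{proof}
\emph{Step 1: Generators.} Let $mB$ be the disjoint union of $m$ copies of $B$. Let $W_m$ be the group generated by the permutations of the copies and by $\Aff(B)=B\rtimes\GL_d(\bO)$ acting on each copy. By \emph{splitting} $B$, we mean its decomposition into the $q$ boxes $(a+\pi\bO)\times\bO^{d-1}$, each identified with $B$ by $x\mapsto(a+\pi x_1,x_2,\dots,x_d)$. Splitting the last copy gives a diffeomorphism $\sigma_m\colon mB\to(m+q-1)B$.

Let $N\sub\K^d$ be compact and open. Consider bijections $\alpha\colon mB\to N$ which are affine on each copy; they partition $N$ into cosets of lattices. Suppose the partition of $\beta$ arises from that of $\alpha$ by cutting one piece into the cosets of a sublattice of index $q$. Then $\beta^{-1}\alpha\in W_{m+q-1}\sigma_mW_m$, because $\GL_d(\bO)$ is transitive on such sublattices of $B$. Finitely many cuts lead from any $\alpha$ to the partition into cosets of $\pi^nB$, for all large $n$.

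If $f$ is a locally affine diffeomorphism of $N$, choose $\alpha$ such that $f\alpha$ is also affine on each copy. Then $\alpha^{-1}f\alpha$ is a word in the $\sigma_j^{\pm1}$ and elements of the $W_j$. After the manifolds $jB$ are identified by means of the $\sigma_j$, only the latter elements remain. So $A_0$ is generated by the classes of $\Aff(B)$ and the class $s$ of the exchange of two copies of $B$.

\emph{Step 2: $s=0$.} Clearly $2s=0$. Splitting both copies gives $s=qs$, which settles the case of even $q$. For $c\in\bO^\times$, abbreviate $[c]:=[\mathrm{diag}(c,1,\dots,1)]$. Let $\zeta\in\bO$ be a primitive $(q-1)$th root of unity, and use $0$ and the powers of $\zeta$ as the representatives $a$. Then $\zeta$ permutes the boxes by a cycle of length $q-1$. For odd $q$, this gives $[\zeta]=q[\zeta]+s$. Since $(q-1)[\zeta]=0$, again $s=0$.

\emph{Step 3: Translations.} The commutator of $L\in\GL_d(\bO)$ and the translation $\tau_v$ is $\tau_{Lv-v}$. Hence $[\tau_b]=0$ for $b\in\pi B$, and for all $b\in B$ if $q>2$ or $d>1$. If $q=2$ and $d=1$, only $[\tau_1]$ remains, and $2[\tau_1]=0$. Splitting gives $[\tau_1]=s+[\tau_{2/\pi}]$. This vanishes unless $2/\pi$ is a unit, that is, unless $\K=\Q_2$.

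\emph{Step 4: Linear maps.} We now calculate modulo the classes of translations. The group $\GL_d(\bO)$ is generated by the maps $\mathrm{diag}(c,1,\dots,1)$ and, if $d\ge2$, the conjugates of the transvections $x\mapsto x+tx_1e_2$. If $t\in\pi\bO$, such a transvection is a commutator with a diagonal matrix. For general $t$, splitting expresses its class by transvections with parameter $\pi t$. So all these classes vanish. Splitting also gives $[c]=q[c]$. Every element of $1+\pi\bO$ is a $(q-1)$th power and therefore has class $0$. Only the generator $[\zeta]$ remains, and the proposition follows.
\end{proof}

\section{Renormalization}\label{secren}

In view of {\bf\ref{det}}, {\bf\ref{sign}} and Proposition~\ref{affine}, the next result completes the proof of Theorem~\ref{A}.

\begin{prop}\label{ren}
$A=A_0$.
\end{prop}
\noindent{\bf Proof.} We proceed in steps, writing $\equiv$ for congruence modulo $A_0$.

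\begin{numba}{\bf Reduction to maps near the identity.}
Let $f$ be a diffeomorphism of a compact open set $N\sub\K^d$. Cut $N$ into balls $a+\pi^nB$. By Lemma~\ref{resc}, the maps $f'(a)^{-1}f_{a,n}$ are diffeomorphisms of $B$ close to $\id$, if $n$ is large. Then $f$ is the disjoint union of these maps, followed by a locally affine diffeomorphism of $N$.

It therefore suffices to show that $[f]\equiv0$ when $f=\id+\psi\in\Diff^r(B)$ and $\psi$ has norm $\le\rho$. The norm meant here is $\|.\|_1$ if $r=1$, it is $\|.\|_2$ if $2\le r\le\infty$, and it is the Gauss norm if $r=\omega$.
\end{numba}

\begin{numba}\label{Psi}{\bf The operator $\Psi$.}
Let $a_1,\dots,a_l$ represent $B/\pi B$, where $l=q^d$, and abbreviate $\phi_i:=\phi_{a_i,1}$. Let $u=\id+\phi$ with $\|\phi\|_1\le\rho$. Then $u$ preserves each ball $a_i+\pi B$. In the coordinate $x\mapsto a_i+\pi x$, it acts there as $u_i=\id+\phi_i$, followed by the translation by $\phi(a_i)/\pi$. We set
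\[
\Psi(u):=u_1\circ\dots\circ u_l .
\]
If $u$ is $C^r$, then $[u]\equiv[\Psi(u)]$. Hence $[f]\equiv0$ as soon as the equation
\begin{equation}\label{fix}
u=f\circ\Psi(u)
\end{equation}
has a solution of class $C^r$ with $\|u-\id\|_1\le\rho$.
\end{numba}

\begin{numba}\label{exist}{\bf A solution of low regularity.}
Let $2\le r\le\infty$ and $X:=\{\phi\in C^2(B,\K^d)\colon\|\phi\|_2\le\rho\}$. For $\phi\in X$ and $u=\id+\phi$, put $w_i:=u_{i+1}\circ\dots\circ u_l$, so that $w_0=\Psi(u)$ and $w_l=\id$. By Lemmas~\ref{comp} and~\ref{resc}, $\|w_i-\id\|_2\le\rho$. Equation (\ref{fix}) reads
\[
\phi=\psi\circ w_0+\cL_\phi\phi,\qquad\mbox{where}\quad\cL_\phi\chi:=\sum_{i=1}^l\chi_i\circ w_i .
\]
The linear operator $\cL_\phi$ increases neither $\|.\|_1$ nor $\|.\|_2$. By Lemma~\ref{resc}\,(c), $\cL_\phi\chi$ differs from the linear map $L:=\sum_i\chi'(a_i)$ by at most $\rho\|\chi\|_2$ in the norm $\|.\|_2$. Likewise, $\cL_\phi L$ differs from $q^dL$ by at most this amount. Since $|q|\le\rho$, we obtain
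\[
\|\cL_\phi^2\chi\|_2\le\rho\|\chi\|_2 .
\]
So $(1-\cL_\phi)^{-1}=\sum_n\cL_\phi^n$ exists on $C^2(B,\K^d)$, and increases neither norm. Define
\[
\Lambda\colon X\to X,\qquad\Lambda(\phi):=(1-\cL_\phi)^{-1}(\psi\circ w_0).
\]
Let $\tilde\phi\in X$ have the associated maps $\tilde w_i$. Replacing one factor at a time and using Lemma~\ref{comp}, we get $\|w_i-\tilde w_i\|_1\le\|\phi-\tilde\phi\|_1$. For $\chi=\Lambda(\phi)$ and $\tilde\chi=\Lambda(\tilde\phi)$, we have
\[
(1-\cL_\phi)(\chi-\tilde\chi)=(\psi\circ w_0-\psi\circ\tilde w_0)+\sum_i(\tilde\chi_i\circ w_i-\tilde\chi_i\circ\tilde w_i).
\]
As $\|\psi\|_2,\|\tilde\chi_i\|_2\le\rho$, Lemma~\ref{comp} gives $\|\chi-\tilde\chi\|_1\le\rho\|\phi-\tilde\phi\|_1$.

Thus $\Lambda^n(0)$ converges in $C^1$ to some $\phi$. By continuity of composition, $u=\id+\phi$ solves (\ref{fix}). The approximating sequence is bounded in $C^2$, so Lemma~\ref{approx} gives
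\begin{equation}\label{start}
\delta_1(u,n)=O(\rho^{2n}).
\end{equation}

If $r=\omega$, we use the Gauss norm in place of both norms (Remark~\ref{gauss}). Then $X$ is complete and the solution is analytic, which finishes this case.
\end{numba}

\begin{numba}{\bf Regularity of the solution.}
Let $2\le r\le\infty$. Suppose that $\delta_{k-1}(u,n)=O(\rho^{nk})$ for some integer $k$ with $2\le k\le r$. Then the numbers $c_n:=\rho^{-nk}\delta_k(u,n)$ are bounded. Moreover, $\delta_k(u_i,n)\le\rho^{-1}\delta_k(u,n+1)$. Apply Lemma~\ref{words} to the right hand side of (\ref{fix}). For large $n$, it yields
\[
c_n\le\max\{\ve_n,\ \rho^{k-1}c_{n+1}\},\qquad\mbox{where}\quad\ve_n:=\max\{\rho^{-nk}\delta_k(f,n),\,C\rho^n\}.
\]
Since $\rho^{k-1}<1$ and $(c_n)$ is bounded, iteration gives $c_n\le\sup_{m\ge n}\ve_m$. Now $\ve_n\to0$, so $u$ is $C^k$ by Lemma~\ref{approx}. If $k<r$, then $\ve_n=O(\rho^n)$, and our supposition holds for $k+1$. Starting from (\ref{start}), we conclude that $u$ is $C^r$. This proves the proposition for $r\ne1$.
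\end{numba}

\begin{numba}\label{decay}{\bf The case $r=1$: the iterates of $\Psi$.}
We claim that $\Psi^n(f)\to\id$ in $C^1$. For $1$-Lipschitz self-maps of $B$, we have $(u\circ v)_{a,1}=u_{v(a),1}\circ v_{a,1}$. So $\Psi^n(f)$ is a composition of maps of the form $f_{b,n}$.

Let $0<\ve<1$. If such self-maps $u,v$ are within $\ve$ of $L,L'\in\GL_d(\bO)$ in the norm $\|.\|_1$, then $u\circ v$ is within $\ve$ of $LL'$. By Lemma~\ref{resc}\,(b), some $\Psi^n(f)$ is therefore within $\ve$ of a linear map $L$ congruent to $1$ modulo $\pi$. Then $\Psi^{n+m}(f)$ is within $\ve$ of $L^{q^{dm}}$, and these powers tend to $1$. The claim follows.
\end{numba}

\begin{numba}{\bf The case $r=1$: infinite repetition.}
Let $H$ be the group of sequences $h=(h_n)_{n\ge1}$ in $\Diff^1(B)$ which converge to $\id$. The balls $B_n:=\pi^ne_1+\pi^{2n}B$ are disjoint. Let $\hat h\colon B\to B$ act on $B_n$ as $h_n$, in the obvious coordinate, and as the identity elsewhere. Transplanting a map to a smaller ball does not increase its $\|.\|_1$-distance from $\id$. So $\hat h-\id$ is the sum of a series which converges in $C^1$, and $\langle h\rangle:=[\hat h]$ defines a homomorphism $H\to A$. It has two further properties.

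(i) \emph{If all $h_n=\tau_{b_n}$ are translations, then $\langle h\rangle\equiv0$.} Finitely many terms may be discarded. For the others, choose $0\ne c_n\in\pi\bO$ with $c_n\to0$ and $B\ni b_n/c_n\to0$. Then $h$ is the commutator in $H$ of the sequences $((1+c_n)\id)$ and $(\tau_{b_n/c_n})$.

(ii) \emph{Let $h^{(i)}$ arise from $h$ by transplanting each $h_n$ to $a_i+\pi B$. Then $\langle h^{(i)}\rangle=\langle(\id,h_1,h_2,\dots)\rangle$.} To see this, let $\eta(x):=\pi^{2n}a_i$ if $|x|=\rho^n$ with $n\ge1$, and $\eta(x):=0$ for the other $x\in B$. The $n$th piece of $\eta$ has $\|.\|_1\le\rho^n$. Hence $\gamma(x):=\pi(x-\eta(x))$ is a $C^1$-diffeomorphism $B\to\pi B$. It satisfies
\[
\gamma\big(\pi^ne_1+\pi^{2n}(a_i+\pi x)\big)=\pi^{n+1}e_1+\pi^{2n+2}x\qquad(x\in B),
\]
and so it conjugates one of the two diffeomorphisms to the other.

Now take $h_n:=\Psi^{n-1}(f)$. Then $h\in H$ by {\bf\ref{decay}}. Decompose each $h_n$ as in {\bf\ref{Psi}}, apply (ii) to the $l$ resulting sequences, and remove the translations by (i). We obtain
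\[
\langle h\rangle\equiv\langle(\id,\Psi(h_1),\Psi(h_2),\dots)\rangle=\langle(\id,h_2,h_3,\dots)\rangle=\langle h\rangle-[f].
\]
Hence $[f]\equiv0$. This completes the proofs of Proposition~\ref{ren} and Theorem~\ref{A}.\qed
\end{numba}

\section{Flows and smoothness of actions}\label{secflow}

In Sections~\ref{secflow}--\ref{secabs}, $\K=\Q_p$ and $\pi=p$. We consider the group of isometries
\[
U^r:=\{g\in\Diff^r(B)\colon\|g-\id\|_1\le p^{-2}\}.
\]

\begin{numba}
Let $g=\id+u\in U^r$ and $j\in\N$. We have $g^jx-x=\sum_{i<j}u(g^ix)$, and each summand is within $p^{-2}|u(x)|$ of $u(x)$. Apply this repeatedly with $j=p$, and once with $j$ prime to $p$. We find that
\begin{equation}\label{power}
|g^tx-x-t(gx-x)|\le p^{-1}|t|\,|gx-x|
\end{equation}
for all $t\in\N$. Hence $t\mapsto g^t$ extends to a continuous action of $\Z_p$ on $B$, for which (\ref{power}) remains valid.
\end{numba}

\begin{prop}\label{flow}
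For each $g\in U^r$, the map $\Phi\colon\Z_p\times B\to B$, $\Phi(t,x):=g^tx$ is $C^r$.
\end{prop}
\begin{proof}
Write $g_n:=g^{p^n}=\id+u_n$, and fix an integer $k$ with $1\le k\le r$. By Lemmas~\ref{approx} and~\ref{words}, the set $\{g^t\colon t\in\Z_p\}$ is compact in $C^k(B,\K^d)$. On it, uniform convergence implies convergence in $C^k$. In particular, $\|u_n\|_k\to0$. For large $n$, Lemma~\ref{comp} gives
\[
\|u_{n+1}-pu_n\|_{k-1}=\Big\|\sum_{i<p}(u_n\circ g_n^i-u_n)\Big\|_{k-1}\le\|u_n\|_k\|u_n\|_{k-1}.
\]
So the maps $v_n:=p^{-n}u_n\colon B\to B$ satisfy $\|v_{n+1}-v_n\|_{k-1}\le p\|u_n\|_k\|v_n\|_{k-1}$. They are therefore bounded in $C^{k-1}$, and hence convergent there. Define
\[
D_n\phi:=p^{-n}(\phi\circ g_n-\phi)=\phi^{[1]}\circ(\id,v_n,p^n).
\]
If $\cF$ is relatively compact in $C^j$, where $1\le j\le k$, then $\bigcup_nD_n\cF$ is relatively compact in $C^{j-1}$, by continuity of composition. Thus
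\begin{equation}\label{cpt}
\{D_n^mg^t\colon n\in\N,\ t\in\Z_p\}\ \mbox{ is relatively compact in }C^{k-m}\quad(0\le m\le k).
\end{equation}
For $s\in\N_0$, the binomial theorem gives
\[
\Phi(t+p^ns,x)=\sum_{m\ge0}\binom sm p^{nm}(D_n^mg^t)(x).
\]
The operator $p^nD_n$ does not increase $\|.\|_0$. By (\ref{cpt}) with $m=k$ and equicontinuity, $p^nD_n(D_n^kg^t)\to0$ uniformly. So the terms with $m>k$ are uniformly $o(p^{-nk})$. For $m\le k$, Lemma~\ref{approx} and (\ref{cpt}) give $\delta_{k-m}(D_n^mg^t,n)=o(p^{-n(k-m)})$, uniformly in $t$. Finally, $\binom sm$ is a polynomial of degree $m$ with values in $\Z_p$. Since $\N_0$ is dense in $\Z_p$, we conclude that $\delta_k(\Phi,n)=o(p^{-nk})$. By Lemma~\ref{approx}, $\Phi$ is $C^k$.

Now let $r=\omega$. For large $n$, use the coordinates $x\mapsto a+p^nx$ on the cosets of $p^nB$. In them, $g$ is given by power series over $\Z_p$ whose coefficients tend to $0$ and which are congruent to translations modulo $p^2$. The same then holds for $g_n$. By (\ref{power}), $g_n$ preserves each coset, and its series is congruent to $x$ modulo $p^2$. The iterates of such a series are interpolated by a convergent power series in $(s,x)$ \cite[Theorem 1]{Poo}. So $\Phi$ is analytic.
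\end{proof}

\begin{la}\label{baire}
Let a compact group $G$ act continuously on $M$ by $C^r$-diffeomorphisms, and identify an open subset of $M$ with $B$. Then
$H:=\{g\in G\colon gB=B,\ g|_B\in U^r\}$ is an open subgroup of $G$.
\end{la}
\begin{proof}
The stabilizer of the compact open set $B$ is open, so we may assume that $M=B$. The sets $\{g\colon\|g-\phi\|_1\le c\}$ are closed in $G$, for $\phi\in C^1(B,\K^d)$ and $c>0$. By Baire's Theorem, $\Lip(g)$ is bounded on a non-empty open set. Hence it is bounded on $G$, say by $C\ge1$. Since $C^1(B,\K^d)$ is separable, Baire's Theorem also gives a non-empty open set $W$ with $\|g-h\|_1\le p^{-2}/C$ for $g,h\in W$. Then $WW^{-1}\sub H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $B\sub M$ be a chart domain. By Lemma~\ref{baire}, a compact open subgroup $H$ of $G$ acts on $B$ through $U^r$. Choose $h_1,\dots,h_m\in H$ such that $t\mapsto h_1^{t_1}\cdots h_m^{t_m}$ is a diffeomorphism from $\Z_p^m$ onto an identity neighbourhood (see \cite[Chapter 8]{DSM}). By Proposition~\ref{flow} and the Chain Rule, $(t,x)\mapsto gh_1^{t_1}\cdots h_m^{t_m}x$ is $C^r$ on $\Z_p^m\times B$, for every $g\in G$.
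\end{proof}

\begin{rem}
Theorem~\ref{B} has no analogue for $\K$-Lie groups if $\K\ne\Q_p$. In that case there is a continuous additive map $\lambda\colon\bO\to\bO$ which is not $C^1$ over $\K$, and $\bO$ acts on itself by $(t,x)\mapsto x+\lambda(t)$.
\end{rem}

\section{Compact groups of diffeomorphisms}\label{seccpt}

\begin{proof}[Proof of Theorem~\ref{C}\,{\rm(a)}]
For $R=\Z_p$ or $\F_p$, the set $\mathcal N(R):=x+x^2R[[x]]$ is a pro-$p$ group under substitution. By Camina's theorem \cite{Cam}, every second countable pro-$p$ group is isomorphic to a closed subgroup of $\mathcal N(\F_p)$. Embed the free pro-$p$ group $F$ of rank $2$ in this way, and lift its generators to $\mathcal N(\Z_p)$. The resulting continuous homomorphism $F\to\mathcal N(\Z_p)$ is injective, since its reduction is. Next,
\[
\textstyle f=x+\sum_ja_jx^j\ \mapsto\ p^{-1}f(px)=x+\sum_ja_jp^{j-1}x^j
\]
is an injective homomorphism $\mathcal N(\Z_p)\to\Diff^\infty(\Z_p)$. It is continuous because $\|x^j\|_k\le1$ for all $j$ and $k$. Let $F$ act on the first coordinate of a ball in $M$, and trivially outside the ball. The open subgroups of $F$ need unboundedly many generators, so $F$ is not a $p$-adic Lie group.
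\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}\,{\rm(b)}]
Choose $B\ni x$ and $H$ as in Lemma~\ref{baire}, and consider the open subgroups $H_n:=\{h\in H\colon|hx-x|\le p^{-n}\}$. Since $\Lip(h-\id)\le p^{-2}$, the maps
\[
\lambda_n\colon H_n\to\F_p^d,\qquad\lambda_n(h):=p^{-n}(hx-x)\bmod p
\]
are homomorphisms. By (\ref{power}), $\lambda_{n+1}(h^p)=\lambda_n(h)$. So their images increase, and equal a fixed subspace $V$ for $n\ge n_0$, say. Choose $h_1,\dots,h_m\in H_{n_0}$ which map to a basis of $V$; thus $m\le d$. By Proposition~\ref{flow},
\[
\theta\colon\Z_p^m\to H_{n_0}x,\qquad\theta(t):=h_1^{t_1}\cdots h_m^{t_m}x
\]
is $C^r$. Changing one exponent at a time and using (\ref{power}), we get
\begin{equation}\label{imm}
\textstyle\big|\theta(t+s)-\theta(t)-\sum_is_i(h_ix-x)\big|\le p^{-n_0-1}|s| .
\end{equation}
Hence $|\theta(t+s)-\theta(t)|=p^{-n_0}|s|$, and $\theta$ is an injective immersion.

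Let $h\in H_{n_0}$, and suppose that $|hx-\theta(t)|\le p^{-n}$ with $n\ge n_0$. Write $\theta(t)=\gamma x$ with $\gamma\in H$. Then $\gamma^{-1}h\in H_n$, and $p^{-n}(hx-\theta(t))$ reduces to $\lambda_n(\gamma^{-1}h)\in V$. By (\ref{imm}), we can change $t$ so that the distance becomes $\le p^{-n-1}$. By compactness, $\theta$ is onto $H_{n_0}x$. This set is open in $Gx$, so $Gx$ is a $C^r$-submanifold.

Closed subgroups of $p$-adic Lie groups are Lie groups. Conversely, let $G_x$ be a $p$-adic Lie group. It contains the identity component of $G$, so $G$ is profinite. After replacing $H$ by an open subgroup, $H_x$ is a pro-$p$ group of finite rank. The image of $H$ in $U^r$ is pro-$p$ by (\ref{power}), and the kernel lies in $H_x$. So $H$ is pro-$p$, and the above gives
\[
H_{n_0}=h_1^{\Z_p}\cdots h_m^{\Z_p}H_x .
\]
A pro-$p$ group has finite rank if and only if it is a product of finitely many procyclic subgroups \cite[Theorem 3.17]{DSM}, and also if and only if it is a $p$-adic Lie group \cite[Chapter 8]{DSM}. Hence $G$ is a Lie group. The displayed formula shows that $\dim G\le m+\dim G_x$.
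\end{proof}

\section{Abstract homomorphisms}\label{secabs}

Let $r\le\infty$ and let $M$ be compact. Then $\Diff^r(M)$ is a Polish group. For every partition of $M$ into compact open sets $X_i$, the subgroup $\prod_i\Diff^r(X_i)$ is open. By Lemma~\ref{comp}, the conditions $\|g-\id\|_k\le\ve<1$ define open submonoids of $\Diff^r(B)$. Intersecting these with their inverses, we see that $\Diff^r(M)$ has a basis of identity neighbourhoods consisting of open subgroups.

The following lemma plays the role of Herman's theorem on rotations of tori \cite{Her}.

\begin{la}\label{box}
Let $m\ge2$, and let $\tau_m$ be the translation of $B$ by $p^me_1$. Every $g\in\Diff^r(B)$ with $\|g-\tau_m\|_1\le p^{-m-1}$ is conjugate to $\tau_m$ in $\Diff^r(B)$.
\end{la}
\begin{proof}
We have $g\in U^r$. Define $h(a+p^mte_1):=g^ta$ for $t\in\Z_p$ and $a\in\{0,\dots,p^m-1\}\times\Z_p^{d-1}$. Then $h\tau_m=gh$, and $h$ is $C^r$ by Proposition~\ref{flow}. By (\ref{power}),
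\[
|g^sy-y-p^mse_1|\le p^{-m-1}|s|\qquad(y\in B,\ s\in\Z_p).
\]
So $h-\id$ is bounded by $p^{-m-1}$, and on each coset of $p^mB$ it is $p^{-1}$-Lipschitz in the first variable. It is $p^{-2}$-Lipschitz in the other variables, as $g^t\in U^r$. Hence $\Lip(h-\id)<1$, and $h$ is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
(a) Let $H$ have countable index. By Baire's Theorem, its closure $\overline H$ is open. Given $x\in M$, choose a ball $Y\cong B$ inside the orbit $\overline Hx$, and disjoint balls $D_1,D_2,\ldots$ in $Y$. Choose open subgroups $V_n\sub\Diff^r(D_n)$ whose elements, extended to $Y$, satisfy $\|v-\id\|_{\min\{n,r\}}\le p^{-n}$. Then $P:=\prod_nV_n$ is a subgroup of $\Diff^r(M)$.

We use the diagonal argument of \cite{DNT}. Enumerate the cosets of $H\cap P$ in $P$. If, for every $n$, the $n$th coset failed to project onto $V_n$, we could choose an element of $P$ outside all cosets. So $H\cap P$ projects onto some $V_n$. Then $H\cap V_n$ is normal in $V_n$. It has countable index, so its closure is open and contains the translation $\tau_m$ of $D_n$ for large $m$.

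By Lemma~\ref{box}, $H\cap V_n$ contains an element $g$ whose conjugacy class in $\Diff^r(D_n)$ has non-empty interior. This class is covered by countably many conjugates of the $V_n$-conjugacy class $C\sub H$ of $g$. So $C$ is a non-meagre analytic set. By Pettis' Theorem \cite[9.9 and 21.6]{Kec}, $C^{-1}C$ is an identity neighbourhood. Thus $H\cap\Diff^r(D_n)$ is open in $\Diff^r(D_n)$.

Some $h\in H$ takes $x$ into $D_n$. Hence the same conclusion holds for the neighbourhood $h^{-1}(D_n)$ of $x$, and for its compact open subsets. We partition $M$ into finitely many such sets and see that $H$ is open.

(b) Open subgroups of $\Diff^s(N)$ have countable index, so continuity follows from (a). If the image is infinite, the kernel is trivial by Theorem~\ref{A}. A compact open subgroup $\Gamma$ of $\SL_{d+1}(\Q_p)$ acts faithfully on a ball in projective $d$-space. It therefore acts faithfully on $M$, and hence continuously and faithfully on $N$. By Lemma~\ref{baire}, we may assume that it acts through $U^s$ on each ball in a partition of $N$.

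Proper subalgebras of $\mathfrak{sl}_{d+1}$ have codimension $\ge d$. If $\dim N<d$, then all stabilizers in $\Gamma$ are open, by Theorem~\ref{C}\,(b). But (\ref{power}) shows that $g^{p^n}y=y$ implies $gy=y$. So $\Gamma$ would act trivially, a contradiction.

(c) We argue as in \cite{Fil}. Rubin's theorem \cite{Rub} applies to groups of homeomorphisms of locally compact Hausdorff spaces without isolated points, provided that for each open set $W$ the elements supported in $W$ have only somewhere dense orbits in $W$. It states that every isomorphism between two such groups is conjugation by a homeomorphism. We thus obtain a homeomorphism $h\colon M\to N$. Let $\Z_p^d$ act on a ball $B\sub M$ by the translations $\tau_v$, and trivially elsewhere. By Theorem~\ref{B}, the conjugate action on $N$ is $C^r$. So $h(v)=(h\tau_vh^{-1})(h(0))$ is a $C^r$-function of $v\in B$. By symmetry, $h^{-1}$ is $C^r$ as well.
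\end{proof}

\section{Analyticity of Banach-Lie groups}\label{secban}

In this section we prove Theorem~\ref{E}. Let $G$ be modeled on the Banach space $E$. We work in a chart which takes $1$ to $0$, and write $x*y$ for the product.

\begin{numba}\label{bdd}
Let $F(x,s)$ be a smooth Banach space-valued map, defined for $x$ near $0$ in a Banach space and $s\in\bO^m$. \emph{For each $k$, the map $(x,s)\mapsto F(\lambda x,s)$ has finite norm $\|.\|_k$ if $\lambda\in\K^\times$ is small.} Indeed, its iterated difference quotients are those of $F$, with all vector variables multiplied by $\lambda$. The scalar variables range through a compact set, and a continuous map is bounded near a compact set.
\end{numba}

\begin{la}\label{log}
$G$ has a smooth chart around $1$ in which $x^p=px$ for small $x$.
\end{la}
\begin{proof}
We linearize $\tau(x):=x^p$ by the classical limit of Koenigs. Note that $\tau'(0)=p\cdot\id$. Put $\tau_s(x):=\tau^{[1]}(0,x,s)$; for $s\ne0$, this is $\tau(sx)/s$, the expression of $\tau$ in a rescaled chart. Fix $k\ge1$. By {\bf\ref{bdd}} and Lemma~\ref{comp}, after one rescaling we have $\|\tau_s-p\cdot\id\|_k\le C|s|$ for $s\in\bO$. After a second one, we may take $C=|p|^2$.

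The maps $\sigma_n:=p^{-1}\tau_{p^n}$ then satisfy $\|\sigma_n-\id\|_k\le|p|^{n+1}$. By Lemma~\ref{comp}, the sequence
\[
p^{-n}\tau^n=\sigma_{n-1}\circ\dots\circ\sigma_0
\]
converges in the norm $\|.\|_k$. So the limit $\ell$ is $C^k$ on a ball depending on $k$, with $\ell'(0)=\id$ and $\ell\circ\tau=p\ell$. A power of $\tau$ maps the ball for $k=1$ into any smaller ball around $0$. The formula $\ell=p^{-n}\ell\circ\tau^n$ therefore shows that $\ell$ is smooth on the former ball. By the Inverse Function Theorem \cite{IMP}, $\ell$ is a chart near $0$.
\end{proof}

\begin{numba}{\bf Second order expansion.}
From now on we use this chart. The map $m(x,y):=x*y-x-y$ vanishes if $x=0$ or $y=0$. Hence $m(sx,ty)/(st)$ extends to a smooth function of $(x,y,s,t)$. Its value at $s=t=0$ is a continuous bilinear map $b(x,y)$. Applying {\bf\ref{bdd}} with $k=1$, we obtain
\begin{equation}\label{taylor}
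x*y=x+y+b(x,y)+O\big(|x||y|\max\{|x|,|y|\}\big).
\end{equation}
If two small elements commute, then $x*y=p^{-n}(p^nx*p^ny)\to x+y$, so $x*y=x+y$. In particular, $x^n=nx$ for $n\in\Z$, and $b(x,x)=0$. All small balls around $0$ are subgroups.
\end{numba}

\begin{numba}\label{inner}{\bf Inner automorphisms.}
Near $0$, conjugation by $g\in G$ commutes with multiplication by $p$. It therefore agrees with its derivative $\Ad(g)$ near $0$, and on the whole of any small ball containing $g$. Put $[x,y]:=b(x,y)-b(y,x)$. Inserting $x*y=(\Ad(x)y)*x$ in (\ref{taylor}) and letting $y\to0$, we find that
\[
\|\Ad(x)-1-\ad x\|=O(|x|^2).
\]
Since $\Ad(p^nx)=\Ad(x)^{p^n}$, this gives $\log\Ad(x)=\lim p^{-n}\log\Ad(p^nx)=\ad x$ for small $x$. As $\Ad(x)$ preserves $b$, the map $\ad x$ is a derivation of $b$. So $(E,[.,.])$ is a Banach-Lie algebra.
\end{numba}

\begin{numba}{\bf Comparison with the Hausdorff series.}
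Let $V$ be the closed ball of small radius $\ve$. The Baker-Campbell-Hausdorff series defines an analytic group law $x\bullet y$ on $V$ \cite[Chapter II, \S8]{Bou}. Its powers are $nx$, and conjugation by $x$ is $e^{\ad x}$. Its group commutators are bounded by $C|x||y|$, with $C$ independent of $\ve$. We show that
\[
z(x,y):=x*y-x\bullet y
\]
vanishes on $V\times V$ if $\ve$ is small enough.

Since $e^{\ad(x*y)}=e^{\ad x}e^{\ad y}=e^{\ad(x\bullet y)}$, the values of $z$ lie in the centre of the Lie algebra. For central $c\in V$, we have $x*c=x+c=x\bullet c$. By (\ref{taylor}), there is a smallest $\mu\ge0$ such that $|z(x,y)|\le\mu|x||y|$ on $V\times V$.

Fix $x,y\in V$. For a word $w$ in the free group on two letters $X,Y$, let $w^*$ and $w^\bullet$ be its values at $(x,y)$ under the two laws. Then $\Delta(w):=w^*-w^\bullet$ is central, and
\[
\Delta(vw)=\Delta(v)+\Delta(w)+z(v^\bullet,w^\bullet),\qquad\Delta(w^n)=n\Delta(w),\qquad\Delta(vwv^{-1})=\Delta(w).
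\]
Let $\kappa:=XYX^{-1}Y^{-1}$ and $\beta(x,y):=\Delta(\kappa)$. If $v$ is a conjugate of $\kappa^{\pm1}$, then $|z(v^\bullet,w^\bullet)|\le C\ve\mu|x||y|$ for all $w$. Now $X^pY^pX^{-p}Y^{-p}$ is a product of $p^2$ conjugates of $\kappa$. Also, $(XY)^p$ is a product of $\binom p2$ conjugates of $\kappa^{-1}$, followed by $X^pY^p$. Hence
\begin{align}
|\beta(px,py)-p^2\beta(x,y)|&\le C\ve\mu|x||y|,\label{one}\\
\big|pz(x,y)-z(px,py)+\tbinom p2\beta(x,y)\big|&\le C\ve\mu|x||y|.\label{two}
\end{align}
Under both laws, the group commutator is $[x,y]$ up to terms of third order. So $p^{-2n}\beta(p^nx,p^ny)\to0$. Apply (\ref{one}) to the pairs $(p^nx,p^ny)$ and sum over $n$. The ultrametric inequality gives
\[
|\beta(x,y)|\le|p|^{-2}C\ve\mu|x||y|.
\]
Since $p^{-n}z(p^nx,p^ny)\to0$, the same procedure applied to (\ref{two}) gives
\[
|z(x,y)|\le|p|^{-3}C\ve\mu|x||y|.
\]
If $C\ve<|p|^3$, the minimality of $\mu$ forces $\mu=0$.
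\end{numba}

\begin{numba}
Thus the smooth chart of Lemma~\ref{log} makes the open subgroup $V$ an analytic Lie group. By {\bf\ref{inner}}, every inner automorphism of $G$ is linear near $0$ in this chart, and hence analytic. So the translates of the chart define an analytic Lie group structure on $G$ \cite[Chapter III, \S1.9, Proposition 18]{Bou}. They are smooth charts for the given structure. This proves Theorem~\ref{E}.\qed
\end{numba}

\end{document}
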